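\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\q}{\mathbf{q}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\core}{\mathcal{C}}
\newcommand{\ban}{\mathcal{B}}
\newcommand{\disc}{\mathcal{D}}

\begin{document}

\title{The critical exponent of positive systems of catalytic equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider non-linear systems of polynomial equations with non-negative coefficients, one catalytic variable, and discrete derivatives of any order.
Following an idea from Budd's analysis of the peeling process, we read the linearized system as a random walk, which has zero drift exactly at criticality.
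We deduce that the solution of every irreducible system has a singularity of type $3/2$ and coefficients of order $n^{-5/2}\rho^{-n}$.
This was expected by Drmota and Hainzl, and was known only for a single equation.
The singular expansion depends analytically on the coefficients of the system.
As a consequence we obtain central limit theorems for additional parameters, and we show that the possible exponents are exactly $5/2$, $5/3$ and $3/2$ when the equations also contain boundary terms.
\end{abstract}
\maketitle

\section{Introduction}

Equations with a catalytic variable entered combinatorics through Tutte's enumeration of planar maps \cite{Tutte}.
Deleting the root edge of a map gives a closed recursion only if one remembers the degree of the root face, and the variable marking this degree then appears in divided differences of the generating function.
The same mechanism has since been found for lattice paths, Tamari intervals, parking trees and many other structures.
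The solutions are algebraic, see Bousquet-M\'elou and Jehanne \cite{BMJ} for one equation and Notarantonio and Yurkevich \cite{NY} for systems, but this does not determine their critical exponent.
Without a catalytic variable the exponent is given by the Drmota--Lalley--Woods theorem (\cite{FS}, Theorem VII.6): a positive, irreducible, non-linear polynomial system has coefficients of order $n^{-3/2}\rho^{-n}$.
With a catalytic variable the examples point to $n^{-5/2}\rho^{-n}$ instead.

For one positive non-linear equation of first order this was proved by Drmota, Noy and Yu \cite{DNY}.
Drmota and Hainzl \cite{DH} treated second order under an extra non-degeneracy condition.
They conjectured the result for all orders and stated that they expect it for systems as well.
The conjecture for one equation was recently settled by Contat and Curien \cite{CC}, who interpret the solution in terms of parking trees and identify the exponent through a scaling limit involving stable processes.
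Systems have been understood only in the linear case, where Banderier and Drmota \cite{BD} find a square-root singularity.
They point out that the problem for non-linear systems is unsolved.
Eliminating unknowns does not reduce it to \cite{CC}, because elimination destroys positivity.

In this paper we solve that problem.
Theorem \ref{thm:coeff} establishes the exponent $5/2$ for irreducible non-linear positive systems of any size and any order, with no aperiodicity assumption on the size variable.
It follows from Theorem \ref{thm:local}, which shows that the critical systems form an analytic hypersurface in the space of coefficients, along which the solution has a singularity of type $3/2$.
This stronger statement is new for a single equation of higher order too.
It yields a central limit theorem for additional parameters (Corollary \ref{cor:clt}), which was available for one equation of order at most two \cite{DNY,DH} and for certain perturbations of first-order equations \cite{DH2}.
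It also determines all possible exponents when the equations contain boundary terms such as $F(z,0)$ (Theorem \ref{thm:boundary}).

The guiding idea comes from Budd's work \cite{Budd} on Boltzmann planar maps.
Marking a vertex linearizes Tutte's equation, and Budd observed that the linear equation expresses harmonicity for a random walk killed on leaving a half-line.
The model is critical when this walk does not drift, and large maps are then governed by its renewal function, which grows like a square root.
Contat and Curien carried this walk over to a general single equation.
For a system the walk acquires finitely many internal states, and its harmonic functions are no longer explicit.
We replace explicit formulas by two facts.
First, the walk has positive variance, which forbids the algebraic curve of the system from having anything worse than an ordinary cusp at the dominant singularity.
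Second, its Wiener--Hopf factorization shows that this cusp unfolds in the generic way when the coefficients are varied.

Several ingredients are classical.
The use of a double root of a discriminant goes back to the quadratic method (see \cite{BMJ}), and the appearance of a cusp at criticality is familiar from solvable map models \cite{Eynard}.
The matrix factorization belongs to queueing theory \cite{Neuts,Asmussen}, and related path decompositions are used in \cite{BD}.
We do not use algebraicity or the results of \cite{CC}.
On the other hand, we do not extend the scaling limit for trees obtained in \cite{CC}.

Section \ref{sec:systems} brings a general system into a normal form.
In Section \ref{sec:walk} we introduce the random walk and characterize criticality.
The singular expansion is derived in Section \ref{sec:expansion} and turned into coefficient asymptotics in Section \ref{sec:asymptotics}.
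Section \ref{sec:examples} contains examples, including the intervals of rational Tamari lattices.
Two technical proofs are collected in Appendix \ref{sec:app}.

\section{Catalytic systems and weight sequences}\label{sec:systems}

For a power series $G(u)=\sum_{p\geq0}G_pu^p$ let $\Delta G=(G(u)-G_0)/u$.
A \emph{positive catalytic system} is a system
\begin{equation}\label{eq:system}
F_i=Q_i^0(u)+z\,Q_i\big(z,u,(\Delta^kF_j)_{1\leq j\leq d,\,0\leq k\leq K}\big),\qquad 1\leq i\leq d,
\end{equation}
where $Q_i^0$ and $Q_i$ are polynomials with non-negative coefficients.
It has a unique solution in $\R[u][[z]]^d$, and this solution has non-negative coefficients.
A pair $s=(i,p)$ with $p\geq0$ is called a \emph{state} of \emph{type} $i$ and \emph{level} $p$.
We write $W_s(z)=[u^p]F_i$, and $W_p$ denotes the column vector $(W_{i,p})_i$.

Extracting coefficients in (\ref{eq:system}) gives infinitely many polynomial equations $W_s=\Phi_s(W)$.
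The \emph{dependency graph} has an arrow $s\to s'$ when $\partial\Phi_s/\partial W_{s'}$ does not vanish on the solution.
We call the system \emph{irreducible} if one strongly connected component $\core$ contains all but finitely many states, and $W_s\neq0$ for $s\in\core$.
This includes the setting of \cite{DH,BD}, where the whole graph is strongly connected, and that of \cite{CC}.
The system is \emph{non-linear} if some $Q_i$ has degree at least two in the unknowns.
Both assumptions are needed, since $F=z(1+u+F^2)$ and the linear systems of \cite{BD} have square-root singularities.

We write $\preceq$ for coefficientwise inequality, and absolute values of vectors and matrices are taken entrywise.
For $r>0$ let $\ban_r$ be the Banach space of series with coefficients in $\C^d$ for which
\begin{equation}\label{eq:norm}
\|G\|=\sum_{p\geq0}r^p\,\ell\,|G_p|<\infty .
\end{equation}
Here $\ell$ is any positive row vector, and different choices give equivalent norms.
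The right-hand side of (\ref{eq:system}) is a continuous polynomial map on $\ban_r$.
For small $|z|$ it contracts a ball of $\ban_1$, so the series $W_s(z)$ converge in a common disk.

It is convenient to forget $z$ and to study systems in the normal form
\begin{equation}\label{eq:normal}
F=\Phi_\q(F):=P(u,F)+B\,\Delta F ,
\end{equation}
where $P(u,y)$ is a vector of polynomials and $B$ is a matrix.
We fix which coefficients of $P$ and which entries of $B$ are non-zero.
Their values form a finite \emph{weight sequence} $\q=(q_a)_a$ of positive numbers, and $\Phi_\q$ is linear in $\q$.
Iterating $\Phi_\q$ from $F=0$ produces formal power series $W_s(\q)$ with non-negative integer coefficients.
Their sums form the smallest solution $F=F_\q$ of (\ref{eq:normal}) with coefficients in $[0,\infty]$.
As in \cite{Budd} we call $\q$ \emph{admissible} if all $W_s(\q)$ are finite, a property that is preserved when weights are decreased.
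Irreducibility and non-linearity are defined as before and do not depend on $\q$.

\begin{lemma}\label{lem:reduction}
By adding unknowns, an irreducible non-linear system (\ref{eq:system}) with $z>0$ can be written as an irreducible non-linear system (\ref{eq:normal}), whose weights $\q(z)$ are polynomials with non-negative coefficients.
The original states satisfy $W_s(\q(z))=W_s(z)$, accessibility between them is unchanged, and each new $W_s$ is equal to an original one.
\end{lemma}
\begin{proof}
Let $K_j$ be the largest $k$ for which $\Delta^kF_j$ occurs in (\ref{eq:system}).
Replace $\Delta^kF_j$ by an unknown $F_{(j,k)}$, and add the equations $F_{(j,k)}=\Delta F_{(j,k-1)}$ for $1\leq k\leq K_j$.
The non-negative solutions of the two systems are in monotone bijection, so the smallest ones correspond.
A state $((j,k),p)$ with $k\geq1$ has a single outgoing arrow, which ends at $((j,k-1),p+1)$.
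The original arrows are therefore just replaced by paths.

For large $p$ the state $((j,k),p)$ leads to $((j,0),p+k)\in\core$, and it is reached from $((j,K_j),p+k-K_j)$.
The last state is in turn reached from an original state of at least the same level, because $F_{(j,K_j)}$ occurs in some $Q_i$ and no unknown vanishes.
Hence the new system is irreducible.
\end{proof}

Until the end of Section \ref{sec:expansion} we fix an irreducible non-linear system (\ref{eq:normal}), and $d$ is its number of types.

\section{The associated random walk}\label{sec:walk}

The derivative $J$ of $\Phi_\q$ at the solution $F$ acts by
\begin{equation}\label{eq:symbol}
(JG)_p=\sum_{k=-1}^{p}A_kG_{p-k},\qquad\text{where}\quad A(u)=\sum_{k\geq-1}A_ku^k:=\partial_yP(u,F(u))+\frac Bu .
\end{equation}
The arrows of the dependency graph are thus $(i,p)\to(j,p-k)$ with $(A_k)_{ij}\neq0$.
The same rule defines a translation-invariant graph $\Gamma$ on $\{1,\ldots,d\}\times\Z$.
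It is strongly connected, since any two vertices can be translated into $\core$.
We fix two paths $\gamma_\pm$ in $\Gamma$ from $(1,0)$ to $(1,\mp1)$ and denote their lengths by $n_\pm$.

If $(A_k)_{ij}\neq0$, then keeping a single term of (\ref{eq:normal}) shows that there is a monomial $\mathfrak m$ in the weights with
\begin{equation}\label{eq:compare}
W_{i,p}\succeq\mathfrak m\,W_{j,p-k}\qquad\text{for all }p\geq\max(0,k).
\end{equation}
In particular the same weights occur in all the series $W_s$ with $s\in\core$.
We call these weights \emph{relevant}.
A type $j$ is \emph{branching} if $y_j$ occurs in a monomial of $P$ of degree at least two in $y$.
Branching types exist, and for each of them there are $i,j',k$ and a monomial $\mathfrak m$ such that
\begin{equation}\label{eq:branch}
A_{ij'}(u)\succeq\mathfrak m\,u^kF_j(u).
\end{equation}

When $u>0$ and $A(u)$ is finite, it is an irreducible non-negative matrix.
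Let $\lambda(u)$ be its Perron eigenvalue, and let $\ell(u)$ and $v(u)$ be positive left and right eigenvectors with $\sum_iv_i=\ell v=1$.
If $\lambda(u)\leq1$, the product of the entries along any cycle is at most one.
Lower bounds on the non-zero entries then give upper bounds on all entries.

\begin{proposition}\label{prop:radius}
If $\q$ is admissible, the series $F_i(u)$ have a common radius of convergence $u_c\in(0,\infty)$.
Moreover $F(u_c)$ is finite and $\lambda(u_c)=1$.
\end{proposition}
\begin{proof}
Applying (\ref{eq:compare}) along paths of $\Gamma$ we find $c>0$ such that $W_{i,p}\geq cW_{j,p'}>0$ for all $i,j$, all large $p$, and $|p-p'|\leq1$.
This gives the first claim, and shows that either all or none of the $F_i(u_c)$ are finite.

Fix a large integer $M$.
In the coefficient of $u^p$ in a product, at most one factor can contribute a degree larger than $p/2$.
Hence
\[
W_p\geq\sum_{k=-1}^{M}A_kW_{p-k}\qquad(p>2M).
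\]
Let $\lambda_M$ and $\ell_M$ be the Perron eigenvalue and left eigenvector of the irreducible matrix $\sum_{k\leq M}A_ku_c^k$.
For $\eta>0$ the sum $S_n=\sum_pe^{-\eta|p-n|}u_c^p\,\ell_MW_p$ is finite, and the last inequality gives
\[
S_n\geq e^{-\eta M}\lambda_M\big(S_n-\mathcal O(e^{-\eta n})\big)\qquad(n\to\infty).
\]
If $\lambda_M>1$, then for small $\eta$ we get $u_c^n\ell_MW_n\leq S_n=\mathcal O(e^{-\eta n})$, contradicting the definition of $u_c$.
So $\lambda_M\leq1$ for all large $M$.
It follows that $A(u_c)$ is finite with $\lambda(u_c)\leq1$, and $F(u_c)$ is finite by (\ref{eq:branch}).

For $0<|u|\leq u_c$ the vector $y=F(u)$ solves
\begin{equation}\label{eq:curve}
E(u,y,\q,f):=P(u,y)+B\,\frac{y-f}{u}-y=0
\end{equation}
with $f=F(0)$, and there $\partial_yE=A(u)-I$.
If $\lambda(u_c)<1$, the implicit function theorem would continue $F$ analytically through $u_c$, contrary to Pringsheim's theorem.
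\end{proof}

For $0<u\leq u_c$ we may now define a random walk on $\Gamma$ that jumps from $(i,p)$ to $(j,p-k)$ with probability
\begin{equation}\label{eq:nu}
\nu_{ij}(k)=\frac{(A_k)_{ij}\,u^k\,v_j(u)}{\lambda(u)\,v_i(u)} .
\end{equation}
The stationary law of its type is $(\ell_iv_i)_i$.
The walk with $u=u_c$ is the analogue of the one in \cite{Budd}, and $J$ is conjugate to its transition matrix killed at negative levels.
Unless stated otherwise, $\ell$ and $v$ refer to this value of $u$.

We will use the following maximum principle several times.

\begin{lemma}\label{lem:max}
Suppose that $A(u)$ is finite and $\lambda(u)\leq1$.
If $G$ is real, $G\preceq JG$ and $u^pG_p\to0$, then $G\preceq0$.
The same holds when $A$, $\lambda$ and $J$ are formed with any non-negative solution of (\ref{eq:normal}) in place of the smallest one.
\end{lemma}
\begin{proof}
Put $g(i,p)=u^pG_{i,p}/v_i(u)$ for $p\geq0$, and $g=0$ at negative levels.
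Then $g(i,p)\leq\lambda(u)\sum_{j,k}\nu_{ij}(k)g(j,p-k)$ for $p\geq0$.
If $\sup g>0$, the supremum is attained, and it is also attained at every successor of a vertex where it is attained.
This is impossible because negative levels are accessible.
Passing to a larger solution can only add arrows to $\Gamma$.
\end{proof}

A first consequence is that the solution is continuous up to the boundary of the admissible set.
The proof is given in Section \ref{sec:proofcont}.

\begin{lemma}\label{lem:cont}
(i) For $s\in\core$ and any weight sequence $\q_*$, the function $W_s$ is bounded on the set of admissible $\q\geq\q_*$.

(ii) If admissible sequences $\q_n$ converge to a weight sequence $\q$, then $\q$ is admissible and $W_s(\q_n)\to W_s(\q)$ for all $s$.
If moreover $0<u_n\leq u_c(\q_n)$ and $\lambda_{\q_n}(u_n)\leq1$, then $u_n$, $1/u_n$ and $F_{\q_n}(u_n)$ are bounded, and every limit point $u$ of $(u_n)$ satisfies $u\leq u_c(\q)$ and $\lambda_\q(u)\leq1$.
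\end{lemma}

\subsection{A criticality criterion}

We determine the singularity of $F$ at $u_c$ by comparing two descriptions of $\lambda$.
The first is a quantitative form of the log-convexity of Perron eigenvalues \cite{Kingman}.

\begin{lemma}\label{lem:convex}
Let $\q$ be admissible and $\kappa(\theta)=\log\lambda(e^\theta)$ for $\theta<\log u_c$.
Then $\kappa''>0$, and $\kappa''$ stays bounded away from zero as $\theta\uparrow\log u_c$.
\end{lemma}
\begin{proof}
Take $u=e^\theta$ in (\ref{eq:nu}), put $\chi_i=\partial_\theta\log v_i$, and let
\[
\xi_{ij}(k):=\partial_\theta\log\nu_{ij}(k)=k-\kappa'+\chi_j-\chi_i .
\]
Differentiating $\sum_{j,k}\nu_{ij}(k)=1$ twice gives $\sum_{j,k}\nu_{ij}(k)\big(\xi_{ij}(k)^2-\kappa''+\chi_j'-\chi_i'\big)=0$.
Averaging over the stationary law we obtain
\[
\kappa''=\sum_{i,j,k}\ell_i(u)v_i(u)\,\nu_{ij}(k)\,\xi_{ij}(k)^2 .
\]
The sum of $\xi$ along $\gamma_\pm$ is $\pm1-n_\pm\kappa'$, and one of these two numbers has absolute value at least one.
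So $|\xi|\geq1/\max(n_+,n_-)$ on some step of $\gamma_+$ or $\gamma_-$.
The weights $\ell_iv_i\nu_{ij}(k)$ of these finitely many steps are positive and continuous on $(0,u_c]$.
\end{proof}

The second description comes from a local normal form for the curve (\ref{eq:curve}), in which $\q$ and $f$ are treated as free parameters.
It is obtained by the reduction that underlies the Drmota--Lalley--Woods theorem, see Section \ref{sec:proofnormal}.

\begin{lemma}\label{lem:normal}
Let $\q^\circ$ be admissible, with solution $F^\circ$.
Near the base point $(u_c,F^\circ(u_c),\q^\circ,F^\circ(0))$ there is a real analytic function $\sigma$ of $(u,y,\q,f)$, vanishing at that point, such that (\ref{eq:curve}) is equivalent to
\begin{equation}\label{eq:localform}
y=Y(u,\sigma,\q,f),\qquad\sigma^2=D(u,\q,f),
\end{equation}
with $Y$ and $D$ real analytic.
At the base point $\partial_\sigma Y$ is a positive multiple of $v$.
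The eigenvalue of $\partial_yP(u,Y)+B/u$ close to one is $1+\sigma\,e(u,\sigma,\q,f)$, where $e$ is analytic and positive.
\end{lemma}

For a single equation the exponents $3/2$ and $5/2$ in the next result were found by a different method in \cite{CC}.

\begin{proposition}\label{prop:dichotomy}
Let $\q$ be admissible.
For $|u|=u_c$ with $u\neq u_c$, the matrix $I-A(u)$ is invertible and $F$ continues analytically through $u$.
Near $u_c$ the function $F$ is a convergent power series in $\sqrt{u_c-u}$.
Exactly one of the following holds, with constants $c,C>0$, as $u\uparrow u_c$ and $p\to\infty$:
\begin{align}
\lambda(u)-1&\sim-c\,(u_c-u)^{1/2}, & W_p&\sim C\,v\,u_c^{-p}p^{-3/2};\label{eq:sub}\\
\lambda(u)-1&\sim c\,(u_c-u)^{3/2}, & W_p&\sim C\,v\,u_c^{-p}p^{-5/2}.\label{eq:crit}
\end{align}
\end{proposition}
\begin{proof}
If $|u|=u_c$ and $A(u)w=w$, then $(i,p)\mapsto(u_c/u)^pw_i/v_i$ is harmonic for the walk on $\Gamma$.
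Its modulus attains a maximum, so the function is constant.
Hence $w=0$ or $u=u_c$, and the continuation follows from the implicit function theorem.

Apply Lemma \ref{lem:normal} with the parameters held at their base values.
Along the solution we have $\sigma(u)^2=D(u)$ and $D(u_c)=0$.
If $D$ vanished identically or to even order, then $\sigma$ and $F=Y(u,\sigma)$ would be analytic at $u_c$.
So $D$ has a zero of odd order $m$.
With $x=u_c-u$, both $F$ and $\lambda$ are then convergent series in $\sqrt x$, and $\lambda-1\sim c'x^{m/2}$, where $c'\neq0$ has the sign of $\sigma$.
Termwise differentiation gives
\[
\kappa''\sim c'u_c^2\,\frac m2\Big(\frac m2-1\Big)x^{m/2-2}.
\]
By Lemma \ref{lem:convex}, either $m=1$ and $c'<0$, or $m=3$ and $c'>0$.
The first non-integer power in the expansion of $F=Y(u,\sigma)$ is a positive multiple of $c'v\,x^{m/2}$.
The asymptotics of $W_p$ follow from the transfer theorem (\cite{FS}, Chapter VI).
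\end{proof}

We call $\q$ \emph{subcritical} in case (\ref{eq:sub}) and \emph{critical} in case (\ref{eq:crit}).
The stationary mean step of the walk is $-u_c\lambda'(u_c-)$, so $\q$ is critical precisely when the walk has zero drift.
This should be compared with \cite{Budd}, Proposition 4.

The path $\gamma_-$ shows that $\lambda(u)\to\infty$ as $u\to0$.
In the subcritical case Lemma \ref{lem:convex} therefore gives a unique $u_-\in(0,u_c)$ with $\lambda(u_-)=1$.
In the critical case it gives $\lambda>1$ on $(0,u_c)$, and we set $u_-=u_c$.

\begin{lemma}\label{lem:interior}
All weight sequences close to a subcritical one are admissible.
\end{lemma}
\begin{proof}
With the choice $\ell=\ell(u)$ in (\ref{eq:norm}), formula (\ref{eq:symbol}) gives
\begin{equation}\label{eq:normJ}
\|JG\|\leq\sum_pu^p\,\ell A(u)|G_p|=\lambda(u)\|G\|\qquad(G\in\ban_u).
\end{equation}
Take $u\in(u_-,u_c)$, so that $\lambda(u)<1$.
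For $\q'$ close to $\q$ the map $\Phi_{\q'}$ contracts a small ball around $F$ in $\ban_u$.
Its iterates started at $F$ are non-negative, so they converge to a finite non-negative solution.
\end{proof}

\subsection{The linearized system at criticality}

We now construct the analogue of the renewal function $h^{(1)}_r$ of \cite{Budd}.
It is important to work on a disk slightly smaller than the disk of convergence, because there $I-J$ is surjective.

\begin{proposition}\label{prop:wh}
Let $\q$ be critical.
There exists $r_0<u_c$ with the following properties.
\begin{itemize}
\item[(i)] The matrix $I-A(u)$ is invertible for $r_0<|u|<u_c$.
\item[(ii)] For $r_0<r<u_c$ the operator $I-J$ is surjective on $\ban_r$, and its kernel is spanned by a non-zero series $h\succeq0$ that does not depend on $r$.
\item[(iii)] If $S\succeq0$ is positive at some state accessible from $\core$, then $(I-J)G=S$ has no solution $G\in\ban_{u_c}$.
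\end{itemize}
\end{proposition}
\begin{proof}
Give a path in $\Gamma$ the product of the weights $(A_k)_{ij}$ of its steps.
Consider non-empty paths from $(i,0)$ whose intermediate levels are all positive.
Let $R_{ij}$ be the total weight of those ending at $(j,1)$, and for $k\geq0$ let $(H_k)_{ij}$ be the total weight of those ending at $(j,-k)$.
Put $H(u)=\sum_{k\geq0}H_ku^k$.

The numbers $(H_k)_{ij}u_c^kv_j/v_i$ are the probabilities for the first return of the walk to the non-positive levels.
Similarly, consider the reversed walk, which jumps from $(j,p)$ to $(i,p+k)$ with probability $\ell_i(A_k)_{ij}u_c^k/\ell_j$.
Started at $(j,1)$, it first reaches level zero at $(i,0)$ with probability $\ell_iR_{ij}/(u_c\ell_j)$.
Hence
\begin{equation}\label{eq:substoch}
H(u_c)\,v\leq v,\qquad\ell R\leq u_c\,\ell .
\end{equation}
Upward steps have size one.
Cutting at the last visits to the levels $1,\ldots,n-1$ therefore shows that the paths ending at level $n\geq1$ have total weight $R^n$.
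Removing the last step of a path gives
\[
R=\sum_{k\geq-1}R^{k+1}A_k,\qquad H_n=\sum_{k\geq n}R^{k-n}A_k .
\]
Thus $R=A_{-1}+RH_0$ and $H_n=A_n+RH_{n+1}$, which is the Wiener--Hopf factorization
\begin{equation}\label{eq:wh}
I-A(u)=(I-R/u)(I-H(u)),\qquad I-J=(I-R\Delta)(I-H).
\end{equation}
In the second identity $H$ acts by multiplication.

Since $1$ is a simple eigenvalue of $A(u_c)$ and is its largest real eigenvalue, (\ref{eq:crit}) implies
\begin{equation}\label{eq:det}
\det(I-A(u))\sim-c\,(u_c-u)^{3/2}\qquad(u\uparrow u_c)
\end{equation}
for some $c>0$.
The spectral radius of $H(u)$ is non-decreasing in $u$ and at most one at $u_c$.
It is strictly less than one for $u<u_c$, for otherwise $\det(I-H(u))$ would vanish on an interval ending at $u_c$.
Therefore $(I-H)^{-1}=\sum_nH^n$ has non-negative coefficients and converges for $|u|<u_c$, while $\det(I-H(u))$ is positive and bounded on $(0,u_c)$.

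By (\ref{eq:wh}) and (\ref{eq:det}), there is $c'>0$ such that $\det(uI-R)\leq-c'(u_c-u)^{3/2}$ just below $u_c$.
By (\ref{eq:substoch}) this polynomial has no roots with $|u|>u_c$, so it is positive above $u_c$.
Hence $u_c$ is a simple eigenvalue of $R$ and is its spectral radius.
Let $v_R\geq0$ be a corresponding eigenvector.
By Proposition \ref{prop:dichotomy} and (\ref{eq:wh}), the other eigenvalues of $R$ have modulus at most some $r_0\in(0,u_c)$.
This proves (i).

Let $r_0<r<u_c$, and split $\C^d=\C v_R\oplus V$ into $R$-invariant subspaces.
We have $\|\Delta^n\|\leq r^{-n}$ on $\ban_r$, so $I-R\Delta$ is invertible on the $V$-valued series.
The scalar equation $(1-u_c\Delta)g=g^*$ has the solutions $g=(u_cg_0-ug^*)/(u_c-u)$, with $g_0\in\C$ arbitrary.
As $I-H$ is invertible on $\ban_r$, this proves (ii) with
\begin{equation}\label{eq:h}
h(u)=\frac{(I-H(u))^{-1}v_R}{1-u/u_c}.
\end{equation}

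Finally suppose that $G\in\ban_{u_c}$ solves $(I-J)G=S$.
By (\ref{eq:normJ}) we may apply $\sum_n2^{-n}J^n$ to both sides, so we may assume that $S$ is positive on $\core$.
The series $\tilde G=(I-H)G\in\ban_{u_c}$ satisfies $\tilde G_p=S_p+R\tilde G_{p+1}$, and $R^n\tilde G_{p+n}\to0$ by (\ref{eq:substoch}).
Hence $\tilde G_p=\sum_nR^nS_{p+n}\geq S_p$, and all entries of $\tilde G(u_c)$ are positive.
On the other hand, (\ref{eq:det}) and the simplicity of the eigenvalue $u_c$ give $\det(I-H(u_c))=0$.
So $H(u_c)$ has spectral radius one, and $\ell'H(u_c)=\ell'$ for some non-zero $\ell'\geq0$.
Then $\ell'\tilde G(u_c)=0$, which is a contradiction.
\end{proof}

\section{The singular expansion}\label{sec:expansion}

We can now describe the solution for all weights near a critical sequence.

\begin{theorem}\label{thm:local}
Let $\q^\circ$ be critical.
Near $\q^\circ$ there is a real analytic function $\delta$ such that $\q$ is subcritical, critical or not admissible according as $\delta(\q)$ is positive, zero or negative.
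It satisfies $\partial_{q_a}\delta(\q^\circ)\leq0$, with strict inequality for every relevant weight.
For some $r>0$ there are real analytic $\ban_r$-valued functions $\varphi$ and $\psi$ such that
\begin{equation}\label{eq:expansion}
F_\q=\varphi(\q)+\delta(\q)^{3/2}\,\psi(\q)
\end{equation}
for admissible $\q$ near $\q^\circ$.
The series $\psi(\q^\circ)$ is a positive multiple of $h$.
Moreover $h_p\sim C\,v\,u_c^{-p}p^{1/2}$ with $C>0$, and $h_s>0$ for every state $s$ from which $\core$ is accessible.
\end{theorem}
\begin{proof}
The symbols $F^\circ,A,J,u_c,v,h$ refer to $\q^\circ$.
Let $\mathcal U$ be a small neighborhood of $(u_c,F^\circ(u_c))$ in which Lemma \ref{lem:normal} applies for all parameters $(\q,f)$ close to their base values.
By (\ref{eq:localform}), a solution $(u,y)\in\mathcal U$ of (\ref{eq:curve}) is close to $(u_c,F^\circ(u_c))$ as soon as $u$ and the parameters are close to their base values.
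We may therefore fix $\eta\in(0,u_c-r_0)$ so small that all such solutions with $|u-u_c|\leq\eta$ lie in a compact subset of $\mathcal U$, and that $(u,F^\circ(u))\in\mathcal U$ for $u_c-\eta\leq u\leq u_c$.
Put $r=u_c-\eta/2$.

\smallskip\noindent\emph{A family of solutions.}
Choose a real continuous linear functional on $\ban_r$ that equals one on $h$, and let $t$ be its value on $F-F^\circ$.
By Proposition \ref{prop:wh}(ii), the map $F\mapsto(F-\Phi_\q(F),t)$ has an invertible derivative at $(\q^\circ,F^\circ)$.
The solutions of (\ref{eq:normal}) near $F^\circ$ in $\ban_r$ thus form a real analytic family $F(u;\q,t)$, with $\partial_tF=h$ at the base point $(\q^\circ,0)$.

Put $\disc(u,\q,t)=D(u,\q,F(0;\q,t))$.
At the base point this function has a triple zero at $u_c$ and is positive on $[u_c-\eta,u_c)$.
The Weierstrass preparation theorem gives, near $(u_c,\q^\circ,0)$,
\begin{equation}\label{eq:cubic}
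\disc=\tilde e\cdot(x^3-3\alpha x+2\beta),\qquad x=u_*-u .
\end{equation}
Here $\tilde e$ is analytic and positive, and $\alpha,\beta,u_*$ are real analytic functions of $(\q,t)$ with base values $0,0,u_c$.

\smallskip\noindent\emph{The cusp unfolds generically.}
Let a dot denote the derivative at the base point in a direction $(\dot\q,\dot t)$.
With $S=\Phi_{\dot\q}(F^\circ)$ we have $(I-J)\dot F=S$, that is,
\[
(I-A(u))\dot F(u)=S(u)-B\dot F(0)/u .
\]
By Propositions \ref{prop:dichotomy} and \ref{prop:wh}(i), this continues $\dot F$ analytically to all $u\neq u_c$ with $|u|\leq u_c$.

For $u\in[u_c-\eta,r]$ and parameters close to the base point we have $\sigma>0$, and so $F=Y(u,\sqrt\disc,\q,f)$ with $f=F(0;\q,t)$.
Differentiating gives
\[
\dot F=\frac{\dot\disc}{2\sqrt\disc}\,\partial_\sigma Y+\partial_\q Y\,\dot\q+\partial_fY\,\dot f ,
\]
and by analyticity this identity persists on $[u_c-\eta,u_c)$.
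From (\ref{eq:cubic}) we get $\dot\disc=\tilde e\,(2\dot\beta-3\dot\alpha x)+\mathcal O(x^2)$ with $x=u_c-u$.
Therefore
\begin{equation}\label{eq:variation}
\dot F(u)=\big(2\dot\beta\,x^{-3/2}-3\dot\alpha\,x^{-1/2}\big)Z_1(\sqrt x)+Z_2(\sqrt x),
\end{equation}
where $Z_1$ and $Z_2$ are convergent power series and $Z_1(0)$ is a positive multiple of $v$.
The transfer theorem thus applies to $\dot F$.

First take $\dot\q=0$ and $\dot t=1$, so that $\dot F=h$.
If $\dot\beta=0$, then $u_c^ph_p\to0$, and Lemma \ref{lem:max} would give $h=0$.
So $\dot\beta\neq0$, and $h\succeq0$ forces $\dot\beta>0$ and $h_p\sim Cvu_c^{-p}p^{1/2}$.
The equation $h=Jh$ then shows that $h_s>0$ whenever $\core$ is accessible from $s$.
Since $\partial_t\beta>0$, we may use $(\q,\beta)$ as coordinates on the family, and we do so from now on.
Define
\[
\delta(\q):=\alpha(\q,0).
\]

Next let $\dot\q$ be the unit vector of a weight $q_a$, and let $\dot\beta=0$, so that $\dot\alpha=\partial_{q_a}\delta(\q^\circ)$.
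Then $S\succeq0$ and $u_c^p\dot F_p\to0$.
Lemma \ref{lem:max} applied to $-\dot F$ gives $\dot F\succeq0$, and (\ref{eq:variation}) gives $\dot\alpha\leq0$.
Suppose that $q_a$ is relevant.
The identity $\partial_{q_a}F_\q=\sum_nJ^nS$ of formal power series in the weights shows that $S$ is positive at a state accessible from $\core$.
If $\dot\alpha=0$, then (\ref{eq:variation}) gives $u_c^p\dot F_p=\mathcal O(p^{-3/2})$, so that $\dot F\in\ban_{u_c}$.
This contradicts Proposition \ref{prop:wh}(iii), and hence $\dot\alpha<0$.

\smallskip\noindent\emph{Locating the smallest solution.}
Let $\q$ be admissible and tend to $\q^\circ$.
Since $\lambda_{\q^\circ}>1$ on $(0,u_c)$, Lemma \ref{lem:cont}(ii) shows that $u_-(\q)$ and $u_c(\q)$ both tend to $u_c$.
It also shows that $F_\q(u_c(\q))$ stays bounded, so $F_\q\to F^\circ$ in $\ban_r$ by dominated convergence.
Hence $F_\q=F(\,\cdot\,;\q,\beta)$ for some $\beta=\beta(\q)\to0$.

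The curve $u\mapsto(u,F_\q(u))$, $r\leq u\leq u_c(\q)$, starts in $\mathcal U$, and by the choice of $\eta$ it cannot leave $\mathcal U$.
Along it we have $\disc=\sigma^2$ and $\lambda_\q-1=\sigma e$.
If $\q$ is subcritical, then $\sigma$ vanishes at $u_c(\q)$, and also at $u_-(\q)$, where it is analytic in $u$.
So $\disc$ has a zero at $u_c(\q)$ and a double zero at $u_-(\q)$.
If $\q$ is critical, then $\disc$ has a triple zero at $u_c(\q)$ by (\ref{eq:crit}).
In both cases the cubic in (\ref{eq:cubic}) equals $(x-\epsilon)^2(x+2\epsilon)$, where $\epsilon=(u_c(\q)-u_-(\q))/3\geq0$.
In other words,
\[
\beta=\epsilon^3,\qquad\alpha(\q,\epsilon^3)=\epsilon^2 .
\]

Writing $\alpha(\q,\beta)=\delta(\q)+\beta\,\alpha_1(\q,\beta)$, we find
\[
\delta(\q)=\epsilon^2\big(1-\epsilon\,\alpha_1(\q,\epsilon^3)\big).
\]
So $\delta(\q)\geq0$, with equality exactly when $\q$ is critical.
Taking a square root and inverting, we see that $\epsilon=\tau+\mathcal O(\tau^2)$ is an analytic function of $\q$ and $\tau=\sqrt{\delta(\q)}$.
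Consequently
\[
F_\q=F(\,\cdot\,;\q,\epsilon^3)=F(\,\cdot\,;\q,0)+\tau^3\,\Psi(\q,\tau),
\]
where $\Psi$ is analytic and $\Psi(\q^\circ,0)=\partial_\beta F$ is a positive multiple of $h$.
Separating the even and odd powers of $\tau$ gives (\ref{eq:expansion}).

\smallskip\noindent\emph{Admissibility.}
It remains to show that $\delta(\q)\geq0$ implies that $\q$ is admissible.
Relevant weights exist, so for $\q$ near $\q^\circ$ the function $b\mapsto\delta(b\q)$ is strictly decreasing near $b=1$.
In particular $b\q^\circ$ is not admissible for $b>1$.
By monotonicity, $b(\q)=\sup\{b:b\q\text{ is admissible}\}$ then tends to one as $\q\to\q^\circ$.
The sequence $b(\q)\q$ is admissible by Lemma \ref{lem:cont} and critical by Lemma \ref{lem:interior}, so $\delta(b(\q)\q)=0$.
Hence $\delta(\q)\geq0$ implies $b(\q)\geq1$.
\end{proof}

In particular, a critical sequence ceases to be admissible when a relevant weight is increased.

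\section{Asymptotics of the coefficients}\label{sec:asymptotics}

We return to the system (\ref{eq:system}).
The \emph{period} of a power series in $z$ is the greatest common divisor of the differences of the exponents that occur in it.

\begin{theorem}\label{thm:coeff}
Let (\ref{eq:system}) be an irreducible non-linear positive catalytic system.
There is a $\rho\in(0,\infty)$ such that, for every state $s$ from which $\core$ is accessible, $W_s(z)$ has radius of convergence $\rho$ and
\begin{equation}\label{eq:zexp}
W_s(z)=\varphi_s(z)+\psi_s(z)\,(1-z/\rho)^{3/2},
\end{equation}
where $\varphi_s$ and $\psi_s$ are analytic at $\rho$ and $\psi_s(\rho)>0$.

The series $W_s$ with $s\in\core$ have a common period $L$.
For each of them there is a residue class modulo $L$ outside of which $[z^n]W_s$ vanishes, and along which
\begin{equation}\label{eq:main}
[z^n]W_s(z)=\frac{3L\,\psi_s(\rho)}{4\sqrt\pi}\;n^{-5/2}\rho^{-n}\,\big(1+\mathcal O(1/n)\big).
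\end{equation}
If $L=1$, then (\ref{eq:main}) holds for every state from which $\core$ is accessible.
\end{theorem}
\begin{proof}
Use Lemma \ref{lem:reduction} and put $\rho=\sup\{z>0:\q(z)\text{ is admissible}\}$, which is positive.
For large $p$ the series $W_{i,p}(z)$ is non-zero and vanishes at $z=0$, so it is not constant.
Hence some relevant weight is a non-constant polynomial in $z$, and $\rho<\infty$ by Lemma \ref{lem:cont}(i).
By Lemmas \ref{lem:cont}(ii) and \ref{lem:interior}, the sequence $\q(\rho)$ is critical.
Theorem \ref{thm:local} shows that $\delta(\q(z))$ has a simple zero at $\rho$, and (\ref{eq:zexp}) follows.

For $s,s'\in\core$, inequality (\ref{eq:compare}) gives $W_s(z)\succeq cz^nW_{s'}(z)$ for some $c>0$ and $n\geq0$.
So these series have a common period $L$.
Each of them is a monomial times a series in $z^L$, and (\ref{eq:zexp}) describes it near all $z$ with $z^L=\rho^L$.

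Now let $|z_0|=\rho$ with $z_0^L\neq\rho^L$, and let $u_c$ and $A(u_c)$ refer to $\q(\rho)$.
We have $|W_s(z_0)|<W_s(\rho)$ for all $s\in\core$.
Since there is a branching type, the matrix $\sum_k|A_k(z_0)|u_c^k$ is bounded by $A(u_c)$, with strict inequality in some entry.
The average of these two matrices is irreducible and has Perron eigenvalue less than one.
If we use its left eigenvector in (\ref{eq:norm}), the computation (\ref{eq:normJ}) shows that the linearization at $z_0$ has norm less than one on $\ban_{u_c}$.
The solution is a continuous $\ban_{u_c}$-valued function on $|z|\leq\rho$, so the implicit function theorem continues it analytically through $z_0$.
The transfer theorem for finitely many dominant singularities (\cite{FS}, Theorem VI.5) now gives (\ref{eq:main}).
\end{proof}

The amplitudes $\psi_s(\rho)$ are proportional to the harmonic function $h_s$, as in \cite{Budd}, Corollary 2.
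Moreover $\q(z)$ is subcritical for $0<z<\rho$.
The dependence on the level is therefore given by (\ref{eq:sub}) for $z<\rho$, and by (\ref{eq:crit}) for $z=\rho$.

Suppose next that the polynomials in (\ref{eq:system}) contain further variables $\mathbf w=(w_1,\ldots,w_m)$, still with non-negative coefficients, and that the system is irreducible and non-linear at $\mathbf w=\mathbf 1$.
Fix $s\in\core$.
For large $n$ in the residue class of Theorem \ref{thm:coeff}, define a random vector $X_n$ by
\[
\mathbb E\big[\mathbf w^{X_n}\big]=\frac{[z^n]W_s(z,\mathbf w)}{[z^n]W_s(z,\mathbf 1)} .
\]
Let $\rho(\mathbf t)$ be the radius of convergence at $\mathbf w=(e^{t_1},\ldots,e^{t_m})$.

\begin{corollary}\label{cor:clt}
The function $\rho(\mathbf t)$ is analytic near zero.
With $\mathbf m=-\nabla\log\rho(0)$, the vector $(X_n-n\mathbf m)/\sqrt n$ converges in distribution to a centered, possibly degenerate, Gaussian vector with covariance matrix $-\nabla^2\log\rho(0)$.
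\end{corollary}
\begin{proof}
The dependency graph and the period are the same for all positive $\mathbf w$.
By Theorem \ref{thm:local}, $\rho(\mathbf t)$ is the simple zero of $z\mapsto\delta(\q(z,\mathbf w))$.
So $\rho(\mathbf t)$ is analytic, and (\ref{eq:zexp}) holds with $\varphi_s$ and $\psi_s$ jointly analytic in $(z,\mathbf t)$.

At a point $z_0$ as in the previous proof, the implicit function theorem gives a solution that is jointly analytic near $(z_0,\mathbf 1)$.
It agrees with the power series where $|z|<\rho$ and all $|w_a|<1$, and hence continues it.
By compactness of the circle, (\ref{eq:main}) holds uniformly for small real $\mathbf t$.
Thus
\[
\mathbb E\,e^{\mathbf t\cdot X_n}=c(\mathbf t)\,\big(\rho(0)/\rho(\mathbf t)\big)^n\big(1+\mathcal O(1/n)\big),
\]
with $c$ continuous and $c(0)=1$.
Replacing $\mathbf t$ by $\mathbf t/\sqrt n$ and expanding $\log\rho$ to second order shows that the moment generating functions converge to the Gaussian one.
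\end{proof}

\subsection{Intermezzo: boundary terms}

Many equations in the literature also contain individual coefficients of the unknowns, such as $F(z,0)$.
We therefore consider
\begin{equation}\label{eq:boundary}
F_i=Q_i^0(u)+z\,Q_i\big(z,u,(\Delta^kF_j)_{j,k},(W_s)_{s\in T}\big),
\end{equation}
with non-negative coefficients.
Here $T$ is a finite non-empty set of states, each of which actually occurs.
Replacing the arguments $(W_s)_{s\in T}$ by positive constants $\y=(y_s)_{s\in T}$ gives a system of the form (\ref{eq:system}), which we call the \emph{frozen} system.
The exponents in the next result are familiar from composition schemes and block-weighted maps \cite{BFSS,FlS}.
The theorem says that no others can occur.

\begin{theorem}\label{thm:boundary}
Suppose that no $W_s(z)$ in the solution of (\ref{eq:boundary}) vanishes identically, and that the frozen system is non-linear and irreducible with $\core$ containing all states.
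Then the $W_s$ have a common radius of convergence $\rho\in(0,\infty)$ and a common period $L$.
There is an exponent $\vartheta\in\{3/2,\,5/3,\,5/2\}$ such that, for every $s$,
\[
[z^n]W_s(z)\sim C_s\,n^{-\vartheta}\rho^{-n},\qquad C_s>0,
\]
along the residue class modulo $L$ that supports $W_s$.
\end{theorem}
\begin{proof}
Let $\q(z,\y)$ be the weights of the frozen system.
Every weight that comes from a monomial of (\ref{eq:boundary}) is relevant.
Put $G(z,\y)=(W_s(\q(z,\y)))_{s\in T}$ and $\y(z)=(W_s(z))_{s\in T}$.
By uniqueness of formal solutions, $W_s(z)=W_s(\q(z,\y(z)))$ for all $s$, and in particular
\begin{equation}\label{eq:fixed}
\y(z)=G(z,\y(z)).
\end{equation}
As before, the series converge near zero, and (\ref{eq:compare}) gives a common radius $\rho$ and a common period $L$.
By Lemma \ref{lem:cont}, both $\rho$ and $\y_c=\y(\rho)$ are finite, and $\q^\circ=\q(\rho,\y_c)$ is admissible.
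The weights for $0<z<\rho$ are then subcritical.

All entries of $\partial_zG$ and $\partial_\y G$ are positive.
The series $G$ is not affine in $\y$, because by non-linearity and (\ref{eq:compare}) each $W_s$ dominates a monomial times a product $W_{s'}W_{s''}$.
By Lemma \ref{lem:interior} or Theorem \ref{thm:local}, the derivatives $g=\partial_zG$ and $M=\partial_\y G$ at $(\rho,\y_c)$ are finite.
For $z<\rho$ we have $\y'=\partial_zG+\partial_\y G\,\y'$, so the Perron eigenvalue $\mu$ of $M$ is at most one.
Let $\ell_M$ and $v_M$ be its positive eigenvectors, and write $\zeta=\rho-z$ and $\eta=\y_c-\y$.

Suppose that $\q^\circ$ is subcritical.
Then $G$ is analytic at $(\rho,\y_c)$, and $\mu=1$ because $\y(z)$ is singular at $\rho$.
Since $\ell_Mg>0$, the solutions of $\y=G(z,\y)$ near $(\rho,\y_c)$ form an analytic curve with $\eta=\tau v_M+\mathcal O(\tau^2)$ and $\zeta=\mathcal O(\tau^2)$.
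Applying $\ell_M$ gives $\zeta\,\ell_Mg\sim\frac12\tau^2\ell_M\partial_\y^2G[v_M,v_M]$.
Hence $\eta\sim c\,v_M\zeta^{1/2}$ with $c>0$.

Suppose that $\q^\circ$ is critical.
By Theorem \ref{thm:local}, equation (\ref{eq:fixed}) becomes $\y=\varphi+\tau^3\psi$ and $\tau^2=\delta$.
Here $\varphi,\psi,\delta$ are analytic in $(z,\y)$.
At $(\rho,\y_c)$ the vector $\psi$ has a positive value $\psi_c$, and the derivatives $\delta_z$ and $\delta_\y$ are negative.
The linear part of these equations in $(\zeta,\eta)$ is the left-hand side of
\begin{equation}\label{eq:linear}
g\,\zeta-(I-M)\eta=\tau^3\psi_c+\mathcal O(\tau^4),\qquad|\delta_z|\,\zeta+|\delta_\y|\,\eta=\tau^2+\mathcal O(\tau^4).
\end{equation}
The kernel of the first linear map is spanned by $(1,(I-M)^{-1}g)$ if $\mu<1$, and by $(0,v_M)$ if $\mu=1$.
The second linear form is positive on this vector.
So $\zeta$ and $\eta$ are analytic functions of $\tau$ of order $\mathcal O(\tau^2)$, and they satisfy (\ref{eq:linear}).
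If $\mu<1$ we find $\zeta\sim c\tau^2$ and
\[
\eta=(I-M)^{-1}\big(g\,\zeta-c'\psi_c\,\zeta^{3/2}\big)+\mathcal O(\zeta^2).
\]
If $\mu=1$, applying $\ell_M$ gives $\zeta\sim c\tau^3$, and then $\eta\sim c'v_M\zeta^{2/3}$.
In both cases $c,c'>0$.

Thus $\y(z)$ has a convergent Puiseux expansion at $\rho$ whose first non-integer exponent is $1/2$, $3/2$ or $2/3$.
Substituting it into $W_s(\q(z,\y))$ gives the same exponent for every $s$, since $\partial_\y W_s>0$ and, in the critical case, $h_s>0$.

Finally let $|z_0|=\rho$ with $z_0^L\neq\rho^L$, and choose $\y_1$ with $|\y(z_0)|<\y_1<\y_c$.
The sequence $\q(\rho,\y_1)$ is subcritical, so $G$ is analytic at $(z_0,\y(z_0))$.
There $|\partial_\y G|\leq\partial_\y G(\rho,\y_1)$, and this matrix has Perron eigenvalue less than $\mu$ because $G$ is not affine.
So $\y(z)$, and with it every $W_s(z)$, is analytic at $z_0$.
The transfer theorem gives $\vartheta=3/2$, $5/2$ or $5/3$ in the three cases.
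\end{proof}

\section{Examples}\label{sec:examples}

To apply Theorem \ref{thm:coeff} one only has to inspect the dependency graph.
We illustrate this on a family of systems of unbounded size, and then show that all cases of Theorem \ref{thm:boundary} occur.

\subsection{Rational Tamari lattices}

Pr\'eville-Ratelle and Viennot \cite{PRV} associate a lattice $\mathrm{Tam}(\omega)$ to each word $\omega$ in the letters $\mathsf N$ and $\mathsf E$.
If $\omega$ is the lowest lattice path weakly above the diagonal of a rectangle, the lattices $\mathrm{Tam}(\omega^n)$ are the rational Tamari lattices of that slope.
For $\omega=\mathsf{NE}^k$ their intervals are counted by a product formula \cite{BFP}.
The exponent that this formula exhibits turns out to hold for every slope.

\begin{corollary}
Let $\omega$ be a word that starts with $\mathsf N$ and contains $\mathsf E$.
There are constants $C,\gamma>0$ such that $\mathrm{Tam}(\omega^n)$ has $C\gamma^nn^{-5/2}(1+\mathcal O(1/n))$ intervals.
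\end{corollary}
\begin{proof}
Assign a word to a Dyck path by writing $\mathsf E$ for each up step that is followed by an up step, and $\mathsf N$ for each other up step.
An interval $[P,Q]$ of the usual Tamari lattice is \emph{synchronized} if $P$ and $Q$ have the same word.
We use two facts from \cite{FPR}, Theorem 2.1 and Proposition 3.2.
First, the intervals of $\mathrm{Tam}(\omega')$ are in bijection with the synchronized intervals with word $\omega'\mathsf N$.
Second, the non-empty synchronized intervals are obtained bijectively as
\[
P=\mathsf u\,P_1'\,\mathsf d\,P_1''P_2,\qquad Q=\mathsf u\,Q_1\,\mathsf d\,Q_2 .
\]
Here $\mathsf u$ and $\mathsf d$ are up and down steps, $[P_1'P_1'',Q_1]$ and $[P_2,Q_2]$ are possibly empty synchronized intervals, and $P_1'$ is a Dyck path that is non-empty unless $Q_1$ is empty.
The word of $Q$ consists of one letter followed by the words of $Q_1$ and $Q_2$, and this letter is $\mathsf N$ exactly when $Q_1$ is empty.

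Write $\omega=\omega_0\cdots\omega_{m-1}$, read indices modulo $m$, and let $\mathcal N=\{b:\omega_{b-1}=\mathsf N\}$.
For $a\in\Z/m\Z$ and $b\in\mathcal N$, let $F_{a,b}$ count the synchronized intervals with word $\omega_a\cdots\omega_{a+n-1}$, where $n\geq1$ and $a+n\equiv b$.
We use the weight $z^n(1+u)^k$, where $k$ is the number of returns of $P$ to the axis.
The decomposition gives
\[
F_{a,b}=\begin{cases}
z(1+u)\,\big(\mathbf 1_{a+1=b}+F_{a+1,b}\big)&\text{if }\omega_a=\mathsf N,\\[1mm]
z(1+u)\sum_{c\in\mathcal N}\Delta F_{a+1,c}\,\big(\mathbf 1_{c=b}+F_{c,b}\big)&\text{if }\omega_a=\mathsf E.
\end{cases}
\]
This is a non-linear system of the form (\ref{eq:system}).
No $W_s$ vanishes, as one sees from the intervals $[P,P]$ in which $P$ returns to the axis after each peak.

If $\omega_a=\mathsf N$, there is an arrow $(a,b,p)\to(a+1,b,p)$.
If $\omega_a=\mathsf E$, there are arrows from $(a,b,p)$ to $(a+1,c,p')$ and to $(c,b,0)$, for all $c\in\mathcal N$ and $1\leq p'\leq p+1$.
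So from any state one can climb by running around the cycle, and then drop to any state of positive level.
The system is therefore irreducible, and $(1,1,0)\in\core$ because $1\in\mathcal N$.
For $n\geq1$ the number of intervals of $\mathrm{Tam}(\omega^n)$ is $[z^{mn+1}]F_{0,1}(z,0)=[z^{mn}]F_{1,1}(z,0)$, and Theorem \ref{thm:coeff} applies with $L=m$.
\end{proof}

\subsection{An equation with three exponents}

For an integer $k\geq1$ consider
\[
F=1+z\,u\,F(z,0)^kF^2+z\,\Delta F ,
\]
which satisfies the assumptions of Theorem \ref{thm:boundary}.
The quadratic method applied to the frozen equation gives $G(z,y)=\Theta(z^2y^k)$, where
\[
\Theta(w)=\frac{U(3-U)}2,\qquad U=1+2wU^3 .
\]
The frozen equation is critical at $U=3/2$.
Since $\Theta'(w)=U^4$, along the solution we have
\[
\partial_yG=\frac{k\,w\,\Theta'(w)}{\Theta(w)}=k\,\frac{U-1}{3-U},
\]
which increases to $k/3$ as $U$ increases to $3/2$.
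By the case distinction in the proof of Theorem \ref{thm:boundary}, the exponent is $5/2$ for $k\leq2$, $5/3$ for $k=3$, and $3/2$ for $k\geq4$.

\appendix
\section{Proofs using Perron--Frobenius theory}\label{sec:app}

\subsection{Proof of Lemma \ref{lem:cont}}\label{sec:proofcont}

\begin{proof}
Let $\q\geq\q_*$ be admissible, and let $0<u\leq u_c(\q)$ satisfy $\lambda_\q(u)\leq1$.
The bounds in this paragraph depend only on $\q_*$.
Since $A_k(\q)\geq A_k(\q_*)$, the paths $\gamma_\pm$ give
\[
1\geq\big(A(u)^{n_\pm}\big)_{11}\geq c\,u^{\pm1}.
\]
So $u$ lies in a compact subset of $(0,\infty)$.
The non-zero entries of $A(u)$ are then bounded below, and hence also above.
By (\ref{eq:branch}), $F_j(u)$ is bounded for every branching type $j$.
Taking $u=u_c(\q)$ we see that each $W_{j,p}$ is bounded, and (\ref{eq:compare}) gives (i).

For (ii), note that $u_n=u_c(\q_n)$ is always a possible choice.
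It suffices to show that every subsequence has a further subsequence along which the claims hold.
By the above we may assume that $u_n\to u>0$, and that $A_{\q_n}(u_n)$ converges to an irreducible matrix $\bar A$ of spectral radius at most one.
Let $\mathcal I$ be the set of non-branching types.
These occur only in linear terms, so (\ref{eq:curve}) gives, for the weights $\q_n$,
\[
F_{\mathcal I}(u_n)\leq A_{\mathcal I\mathcal I}(u_n)\,F_{\mathcal I}(u_n)+\mathcal O(1).
\]
The proper principal submatrix $\bar A_{\mathcal I\mathcal I}$ has spectral radius less than one.
Hence all of $F_{\q_n}(u_n)$ is bounded.

Along a further subsequence, $F_{\q_n}$ converges coefficientwise to a series $\tilde F$.
Each $\Phi_s$ is a polynomial, so $\tilde F$ solves (\ref{eq:normal}) with weights $\q$.
Hence $\q$ is admissible and $F_\q\preceq\tilde F$.
Let $\tilde A$ and $\tilde J$ be formed with $\tilde F$.
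By Fatou's lemma, $\tilde F(u)$ is finite and $\tilde A(u)\leq\bar A$.
Since $\Phi_\q$ has non-negative coefficients, $G=\tilde F-F_\q$ satisfies $G\preceq\tilde JG$.
Lemma \ref{lem:max} gives $\tilde F=F_\q$, and the remaining claims follow.
\end{proof}

\subsection{Proof of Lemma \ref{lem:normal}}\label{sec:proofnormal}

\begin{proof}
At the base point, $\partial_yE=A(u_c)-I$ has kernel $\R v$ and is invertible on $\ker\ell$.
Write $y=F^\circ(u_c)+\xi v+w$ with $\ell w=0$.
By the implicit function theorem, the equation $(I-v\ell)E=0$ determines $w$, and hence $y=\hat Y(u,\xi,\q,f)$, analytically.
There we have $E=g\,v$ with $g(u,\xi,\q,f)=\ell E$.
So (\ref{eq:curve}) is equivalent to $y=\hat Y$ and $g=0$.

Put $\hat A=\partial_yP(u,\hat Y)+B/u$.
Differentiating $E=gv$ with respect to $\xi$ gives
\begin{equation}\label{eq:ls}
(\hat A-I)\,\partial_\xi\hat Y=(\partial_\xi g)\,v .
\end{equation}
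At the base point this shows that $\partial_\xi g=0$ and $\partial_\xi\hat Y=v$.
Differentiating once more and applying $\ell$, we get
\[
\partial_\xi^2g=\ell\;\partial_y^2P(u_c,F^\circ(u_c))[v,v]>0,
\]
because the system is non-linear and $\ell$, $v$ and $F^\circ(u_c)$ are positive.

Let $\xi_0(u,\q,f)$ be the analytic solution of $\partial_\xi g=0$, and set
\[
D=-g|_{\xi=\xi_0},\qquad\sigma=(\xi-\xi_0)\sqrt{\frac{g+D}{(\xi-\xi_0)^2}} .
\]
Then $\sigma$ is analytic, $\partial_\xi\sigma>0$, and $g=\sigma^2-D$.
Expressing $\xi$ in terms of $\sigma$ turns $\hat Y$ into the function $Y$ of (\ref{eq:localform}).

Finally, let $\Lambda$ be the simple eigenvalue of $\hat A$ close to one, and let $\hat\ell$ be an analytic left eigenvector that equals $\ell$ at the base point.
Applying $\hat\ell$ to (\ref{eq:ls}) gives
\[
\Lambda-1=2\sigma\,\partial_\xi\sigma\;\frac{\hat\ell\,v}{\hat\ell\,\partial_\xi\hat Y},
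\]
and the last fraction equals one at the base point.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Asmussen} S.~Asmussen, \emph{Applied Probability and Queues}, 2nd ed., Springer, 2003.

\bibitem{BD} C.~Banderier and M.~Drmota, \emph{Combinatorics and asymptotics of positive systems of linear catalytic equations}, arXiv:2605.22241.

\bibitem{BFSS} C.~Banderier, P.~Flajolet, G.~Schaeffer and M.~Soria, \emph{Random maps, coalescing saddles, singularity analysis, and Airy phenomena}, Random Structures Algorithms 19 (2001).

\bibitem{BFP} M.~Bousquet-M\'elou, \'E.~Fusy and L.-F.~Pr\'eville-Ratelle, \emph{The number of intervals in the $m$-Tamari lattices}, Electron. J. Combin. 18(2), P31, arXiv:1106.1498.

\bibitem{BMJ} M.~Bousquet-M\'elou and A.~Jehanne, \emph{Polynomial equations with one catalytic variable, algebraic series and map enumeration}, J. Combin. Theory Ser. B 96 (2006).

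\bibitem{Budd} T.~Budd, \emph{The peeling process of infinite Boltzmann planar maps}, Electron. J. Combin. 23 (2016), arXiv:1506.01590.

\bibitem{CC} A.~Contat and N.~Curien, \emph{Universality for catalytic equations and fully parked trees}, arXiv:2503.17348.

\bibitem{DH} M.~Drmota and E.-M.~Hainzl, \emph{Universal asymptotic properties of positive functional equations with one catalytic variable}, arXiv:2212.07741.

\bibitem{DH2} M.~Drmota and E.-M.~Hainzl, \emph{Singularly perturbed discrete differential equations}, arXiv:2603.19484.

\bibitem{DNY} M.~Drmota, M.~Noy and G.-R.~Yu, \emph{Universal singular exponents in catalytic variable equations}, J. Combin. Theory Ser. A 185 (2022), arXiv:2003.07103.

\bibitem{Eynard} B.~Eynard, \emph{Counting Surfaces}, Birkh\"auser, 2016.

\bibitem{FPR} W.~Fang and L.-F.~Pr\'eville-Ratelle, \emph{The enumeration of generalized Tamari intervals}, European J. Combin. 61 (2017), arXiv:1511.05937.

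\bibitem{FS} P.~Flajolet and R.~Sedgewick, \emph{Analytic Combinatorics}, Cambridge University Press, 2009.

\bibitem{FlS} W.~Fleurat and Z.~Salvy, \emph{A phase transition in block-weighted random maps}, arXiv:2302.01723.

\bibitem{Kingman} J.~F.~C.~Kingman, \emph{A convexity property of positive matrices}, Quart. J. Math. 12 (1961).

\bibitem{Neuts} M.~F.~Neuts, \emph{Matrix-Geometric Solutions in Stochastic Models}, Johns Hopkins University Press, 1981.

\bibitem{NY} H.~Notarantonio and S.~Yurkevich, \emph{Systems of discrete differential equations, constructive algebraicity of the solutions}, arXiv:2310.12812.

\bibitem{PRV} L.-F.~Pr\'eville-Ratelle and X.~Viennot, \emph{An extension of Tamari lattices}, DMTCS Proc. FPSAC'15 (2015), 133--144.

\bibitem{Tutte} W.~T.~Tutte, \emph{A census of planar maps}, Canad. J. Math. 15 (1963).

\end{thebibliography}

\end{document}
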